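\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\title[Existence and non-uniqueness for the thin film Muskat problem]{Existence and non-uniqueness of weak solutions\\ to the thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak solutions to the one-dimensional thin film Muskat problem are constructed for arbitrary finite measures as initial data, and they become bounded at the optimal rate. Uniqueness of bounded weak solutions is then shown to fail, whatever the densities of the fluids, when the ratio of the viscosities is sufficiently large or sufficiently small. The initial data may be chosen H\"older continuous or bounded away from zero, and all the solutions satisfy the energy and entropy identities. The proof rests on a cascade which carries a choice made at an arbitrarily small scale up to a fixed scale.
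\end{abstract}

\maketitle

\section{Introduction}

When two thin layers of immiscible fluids spread under gravity in a porous medium, the thickness $f\ge0$ of the denser fluid and the thickness $g\ge0$ of the lighter one are governed by the system
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
\p_tf&=\p_x\big(f\,\p_x((1+R)f+Rg)\big),\\
\p_tg&=R_\mu\,\p_x\big(g\,\p_x(f+g)\big),
\end{aligned}\right.
\qquad (t,x)\in(0,\infty)\times\Omega,
\end{equation}
derived in \cite{EMM12}, with $(f,g)(0)=(f_0,g_0)$. The constant $R>0$ is determined by the densities, and $\mu:=R_\mu/R>0$ is the ratio of the viscosities. The domain $\Omega$ is either $\R$ or a bounded open interval with no-flux boundary conditions. The weak form of \eqref{eq:P} reads
\begin{equation}\label{eq:weak}
\left\{
\begin{aligned}
&\int_\Omega(f(t)-f_0)\,\xi+\int_0^t\!\!\int_\Omega f\,\p_x((1+R)f+Rg)\,\p_x\xi=0,\\
&\int_\Omega(g(t)-g_0)\,\xi+R_\mu\int_0^t\!\!\int_\Omega g\,\p_x(f+g)\,\p_x\xi=0,
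\end{aligned}\right.\qquad t>0.
\end{equation}
The entropy $\mathcal H:=\int_\Omega(f\ln f+\mu^{-1}g\ln g)$ and the energy $\E:=\frac12\int_\Omega(f^2+R(f+g)^2)$ formally satisfy
\begin{align}
\mathcal H(t)+\int_0^t\!\!\int_\Omega\big[|\p_xf|^2+R|\p_x(f+g)|^2\big]&=\mathcal H(0),\label{eq:a}\\
\E(t)+\int_0^t\!\!\int_\Omega\big[f|\p_x((1+R)f+Rg)|^2+RR_\mu g|\p_x(f+g)|^2\big]&=\E(0).\label{eq:b}
\end{align}

Global weak solutions on an interval were obtained in \cite{ELM11}. On the line, Lauren\c cot and Matioc \cite[Theorem~1.1]{LM13} used the Wasserstein gradient flow structure of \eqref{eq:P} to construct a weak solution for every initial condition in the set $\cK_2$ of pairs of square integrable probability densities with finite second moments. That solution satisfies \eqref{eq:a} and \eqref{eq:b} as inequalities, the latter with half of the dissipation. The same authors later discovered an infinite family of Liapunov functionals, which yields bounded weak solutions on bounded domains \cite{LM22,LM23a}. They also proved that a bounded weak solution coincides with the strong one when the initial data are positive and sufficiently smooth, for as long as the strong solution exists \cite{LM23b}; see \cite{GHJ26} for more general systems. The uniqueness of weak solutions is stated as an open problem in \cite{LM17} and, for bounded weak solutions in one dimension, in \cite{LM23b}.

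Our first result removes all assumptions on the initial data in \cite[Theorem~1.1]{LM13} except the finiteness of the masses.

\begin{thm}\label{T:1}
Let $R>0$, $R_\mu>0$, and $\Omega=\R$. Let $f_0$ and $g_0$ be nonnegative finite Borel measures and $m:=f_0(\R)+g_0(\R)$. There are nonnegative functions $f,g\in L^2_{loc}((0,\infty);H^1_{loc}(\R))$ such that
\begin{itemize}
\item[$(i)$] the fluxes in \eqref{eq:weak} belong to $L^1((0,t)\times\R)$ for all $t>0$, \eqref{eq:weak} holds for all $\xi\in C_0^\infty(\R)$, and both masses are conserved;
\item[$(ii)$] $\|f(t)+g(t)\|_\infty\le C(R,R_\mu)\,m^{2/3}t^{-1/3}$ for $t>0$.
\end{itemize}
If $(f_0,g_0)\in\cK_2$, then $(f,g)(t)\in\cK_2$, $f,g\in C([0,t];L^2(\R))\cap L^2(0,t;H^1(\R))$, and the identities \eqref{eq:a} and \eqref{eq:b} hold, for all $t>0$.
\end{thm}

The rate in $(ii)$ is that of the Barenblatt solution, and is thus optimal.

We now come to uniqueness. Let $\cX(\Omega)$ be the set of pairs of nonnegative functions in $L^\infty(\Omega)\cap L^1(\Omega,(1+x^2)dx)$. As in \cite{LM23b}, a \emph{bounded weak solution} with initial condition $u_0=(f_0,g_0)\in\cX(\Omega)$ is a pair $u=(f,g)$ of nonnegative functions which belong to $L^\infty((0,t)\times\Omega)\cap L^2(0,t;H^1(\Omega))$ for all $t>0$ and satisfy \eqref{eq:weak} for all $\xi\in H^1(\Omega)$. Every such solution satisfies \eqref{eq:a} and \eqref{eq:b}, and on the line it stays in $\cK_2$ if it starts there (Lemma~\ref{L:id}). Our main result is that it need not be unique.

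\begin{thm}\label{T:2}
For each $R>0$ there is $\mu_0>1$ with the following property. If $\mu\ge\mu_0$ or $\mu\le1/\mu_0$, there are $\alpha_0\in(0,1)$, $\Lambda>1$, and a smooth map $U:\R\setminus\{0\}\to(0,\infty)^2$ with $U(\Lambda x)=U(x)$ for which $(i)$ and $(ii)$ below hold. Call $x_0\in\Omega$ a branching point of $u_0\in\cX(\Omega)$ if, for some $A>0$ and $\alpha\in[0,\alpha_0]$,
\[
u_0(x)=A\,|x-x_0|^\alpha\,U(x-x_0)\qquad\text{in a neighbourhood of $x_0$.}
\]
\begin{itemize}
\item[$(i)$] If $u_0$ has a branching point, then \eqref{eq:P} has two bounded weak solutions with initial condition $u_0$ which differ on $(0,t)$ for every $t>0$.
\item[$(ii)$] If $u_0$ has infinitely many branching points, then there is a continuum of such solutions.
\end{itemize}
\end{thm}

\begin{cor}\label{C:3}
Let $R$ and $\mu$ be as in Theorem~\ref{T:2}. Bounded weak solutions fail to be unique for
\begin{itemize}
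\item[$(i)$] some compactly supported and H\"older continuous $u_0\in\cK_2\cap W^{1,1}(\R;\R^2)$ which is smooth except at one point;
\item[$(ii)$] some $u_0$ on a bounded interval which is smooth except at one point, and whose components are bounded from above and from below by positive constants;
\item[$(iii)$] a subset of $\cK_2$ which is dense for the norm of $L^2(\R)\cap L^1(\R,(1+x^2)dx)$, each element of which has a continuum of solutions.
\end{itemize}
\end{cor}

Thus the properties of solutions listed in \cite[Theorem~1.1]{LM13} do not determine the solution, even when boundedness and the exact identities \eqref{eq:a}--\eqref{eq:b} are added. By Corollary~\ref{C:3}~$(ii)$, this happens even if there is no vacuum initially.

Two earlier kinds of non-uniqueness should be mentioned. For some parameters there is a continuum of self-similar solutions with given masses \cite{LM17}. These emanate from Dirac masses and have infinite initial energy. Non-uniqueness was also proved recently in \cite{CJSY26,EP26} for systems in which both species feel the same pressure and have different drifts. Those systems are hyperbolic-parabolic, and the two solutions are a segregated one and a mixing one. In contrast, \eqref{eq:P} is parabolic where $f$ and $g$ are positive. The general idea of passing information from small to large scales through infinitely many stages appears in the work of Coiculescu and Palasek \cite{CP25} on the Navier--Stokes equations, with a different mechanism.

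The paper is organized as follows. Section~\ref{s:bws} contains estimates valid for all bounded weak solutions, from which Theorem~\ref{T:1} is deduced in Section~\ref{s:ex}. Section~\ref{s:casc} is devoted to Theorem~\ref{T:2}. There, the less viscous fluid behaves like water lying on a slowly eroding terrain, and we build a sequence of lakes, each of which floods the next trench if and only if the previous trench has been flooded. Two technical results are proved in the Appendix.

We finally indicate what is not settled here. The threshold $\mu_0$ comes from a compactness argument and $\alpha_0$ is small, so that uniqueness remains open for moderate viscosity ratios and for Lipschitz continuous data. Also, our solutions are not constructed by the variational scheme of \cite{LM13}, and we do not know which of them are limits of that scheme.

\section{Bounded weak solutions}\label{s:bws}

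Set $\beta:=R/(1+R)\in(0,1)$ and $\nu:=1-\beta$, and consider the system
\begin{equation}\label{eq:N}
\p_tf=\p_x(f\p_xp),\qquad \p_tg=K\p_x(g\p_xh),\qquad h:=f+g,\quad p:=\nu f+\beta h.
\end{equation}
A pair $(f,g)$ solves \eqref{eq:P} if and only if $(1+R)(f,g)$ solves \eqref{eq:N} with $K=\beta\mu$, and also if and only if $R_\mu(g,f/\beta)$ solves \eqref{eq:N} with $K=1/\mu$. We therefore work with \eqref{eq:N} from now on, and Theorem~\ref{T:2} has to be proved for large $K$. If $u$ solves \eqref{eq:N}, then so does $c\,u(c\lambda^2t,x_0+\lambda x)$ for $c,\lambda>0$. Under the first change of unknowns, the energy and its dissipation become, up to a constant factor,
\[
E(u):=\frac12\int_\Omega(\nu f^2+\beta h^2),\qquad \cI(u):=\int_\Omega\big(f|\p_xp|^2+\beta Kg|\p_xh|^2\big).
\]

We shall use the Liapunov functionals of \cite{LM23a}. Write \eqref{eq:N} as $\p_tu=\p_x(\mathbf A(u)\p_xu)$ and define, for $n\ge2$,
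\[
\Phi_n(u):=\sum_{j=0}^n\binom nj\pi_{j,n}f^jg^{n-j},\quad \pi_{j,n}:=\prod_{k=0}^{j-1}\varrho\Big(\frac k{n-1}\Big),\quad \varrho(s):=\frac{s+K(1-s)}{\beta s+K(1-s)}.
\]
The matrix $\mathbf S_n:=D^2\Phi_n\,\mathbf A$ is symmetric, as a comparison of coefficients shows. It is positive semidefinite on $[0,\infty)^2$ by \cite[Appendix~A]{LM23a}, applied with $(a,b,c,d)=(1,\beta,K,K)$. Since $1\le\varrho\le1/\beta$ on $[0,1]$,
\begin{equation}\label{eq:Phi}
h^n\le\Phi_n(u)\le\beta^{-n}h^n.
\end{equation}

\begin{lemma}\label{L:id}
Every bounded weak solution $u$ belongs to $C([0,\infty);L^2(\Omega;\R^2))$, conserves both masses, and satisfies the entropy and energy identities. Moreover, for $0\le s\le t$,
\begin{align}
\|h(t)\|_\infty&\le\beta^{-1}\|h(s)\|_\infty,\label{eq:max}\\
\|x^2h(t)\|_1^{1/2}&\le\|x^2h_0\|_1^{1/2}+C(\beta,K)\sqrt{tE(u_0)}.\label{eq:mom}
\end{align}
\end{lemma}

\begin{proof}
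The fluxes are square integrable, so that $\p_tu\in L^2(0,t;H^1(\Omega;\R^2)')$. Hence $u$ is continuous in $L^2$ and the usual chain rule applies to $C^2$ functions of $u$, see for instance \cite[Appendix~A]{LM23b}. Testing with cut-off functions gives the conservation of mass, and testing with $(p,\beta h)$ gives the energy identity. Testing with $\nabla\Phi_n(u)$ shows that $\int_\Omega\Phi_n(u)$ is non-increasing, and \eqref{eq:max} follows from \eqref{eq:Phi} as $n\to\infty$. The test functions $\min\{x^2,r^2\}-r^2$, the Cauchy-Schwarz inequality, and the energy identity yield \eqref{eq:mom} as $r\to\infty$. In particular, $f\ln f$ and $g\ln g$ are integrable \cite[Lemma~A.1]{LM13}. Finally, we test with $\ln(1+f/\eta)$ and $\beta K^{-1}\ln(1+g/\eta)$, use the conservation of mass, and let $\eta\to0$. Since $\p_xf=0$ a.e. on $\{f=0\}$, and likewise for $g$, the dissipation converges to the integral of $\p_xp\,\p_xf+\beta\p_xh\,\p_xg=\nu|\p_xf|^2+\beta|\p_xh|^2$. This gives the entropy identity.
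\end{proof}

The constant in the following local estimates does not depend on $K$.

\begin{lemma}\label{L:loc}
Let $\zeta$ be Lipschitz continuous with compact support in $\Omega$, and let $\bar f:\Omega\to[1/2,2]$ be Lipschitz continuous. If $u$ is a bounded weak solution with $h\le h^*$ on $(0,T)\times\operatorname{supp}\zeta$, then, with $C=C(\beta,h^*)$,
\begin{align*}
\int_0^T\!\!\int\zeta^2g|\p_xh|^2&\le\frac CK\int\zeta^2+C\Big(1+\frac1K\Big)T\int|\zeta'|^2,\\
\int_0^T\!\!\int\zeta^2\big(|\p_xf|^2+|\p_xh|^2\big)&\le C\int\zeta^2\Big[(f_0-\bar f)^2+T|\bar f'|^2+\frac1K\Big]+CT\int|\zeta'|^2.
\end{align*}
\end{lemma}

\begin{proof}
The first estimate follows by testing with $\zeta^2(p,\beta h)$ and using Young's inequality. For the second one, we use a relative entropy, as in \cite{LM23b}. Let $d:=\nu|\p_xf|^2+\beta|\p_xh|^2\ge|\p_xp|^2$. Regularizing the logarithms as above, we obtain
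\begin{multline*}
\frac d{dt}\int\zeta^2\Big[f\ln\frac f{\bar f}-f+\bar f+\frac\beta K(g\ln g-g+1)\Big]+\int\zeta^2d\\
=\int\zeta^2f\,\p_xp\,\frac{\bar f'}{\bar f}-2\int\zeta\zeta'\Big[f\ln\frac f{\bar f}\,\p_xp+\beta g\ln g\,\p_xh\Big].
\end{multline*}
The right-hand side is at most $\frac12\int\zeta^2d+C\int(\zeta^2|\bar f'|^2+|\zeta'|^2)$. The bracket on the left-hand side lies between $0$ and $2(f-\bar f)^2+C/K$, and the claim follows.
\end{proof}

\begin{lemma}\label{L:ex}
For each $u_0\in\cX(\Omega)$ there is a bounded weak solution. If $u_n$ are bounded weak solutions whose initial conditions are bounded in $\cX(\Omega)$ and converge to $u_0$ in $L^1$, then a subsequence converges to a bounded weak solution with initial condition $u_0$, weakly in $L^2$ at every time.
\end{lemma}

\begin{proof}
Lemma~\ref{L:id} bounds $u_n$ in $L^\infty$, bounds the second moments, and hence bounds the entropies from below \cite[Lemma~A.1]{LM13}. By the entropy identity, $u_n$ is bounded in $L^2(0,t;H^1)$, and $\p_tu_n$ is then bounded in $L^2(0,t;(H^1)')$. By \cite[Corollary~4]{Si87}, a subsequence converges strongly in $L^2_{loc}$ and weakly at every time, which allows us to pass to the limit in the weak formulation. Existence for bounded $\Omega$ is \cite[Theorem~1.1]{LM23a}. For $\Omega=\R$, apply the same compactness argument to solutions on $(-n,n)$.
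\end{proof}

We shall also need a local version of \eqref{eq:max}, which is proved in the Appendix.

\begin{lemma}\label{L:sup}
Let $K\ge1$ and $T>0$. There is $r_*=r_*(\beta,K,T)$ such that, if $r_0\ge r_*$, $|\Omega|\ge1$, and $u$ is a bounded weak solution with $h_0(x)\le2\max\{1,|x|/r_0\}^{1/4}$ in $\Omega$, then $h(t,x)\le6/\beta$ for $t\le T$ and $|x|\le r_0$.
\end{lemma}

\section{Existence for measures}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Here $C$ depends on $\beta$ and $K$. Consider first a bounded weak solution on $\R$ with total mass $m$. Since $\frac12\p_x(\nu f^2+\beta h^2)=f\p_xp+\beta g\p_xh$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:smooth}
\|h\|_\infty^2\le C\big(\|f\p_xp\|_1+\|g\p_xh\|_1\big)\le C\sqrt{m\,\cI(u)}.
\end{equation}
As $E(u)\le Cm\|h\|_\infty$, we find $E(u)^4\le Cm^5\cI(u)$. The energy identity then yields
\[
\int_t^\infty\cI(u)\le E(u(t))\le Cm^{5/3}t^{-1/3}.
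\]
There is thus $s\in(t/2,t)$ with $\cI(u(s))\le Cm^{5/3}t^{-4/3}$, and $(ii)$ follows from \eqref{eq:smooth} and \eqref{eq:max}. Summing over dyadic time intervals, we also obtain
\begin{equation}\label{eq:flux}
\int_0^t\big(\|f\p_xp\|_1+\|g\p_xh\|_1\big)\le Cm^{4/3}t^{1/3}.
\end{equation}

Now approximate $(f_0,g_0)$ narrowly by elements of $\cX(\R)$ with the same masses, and let $u_n$ be corresponding bounded weak solutions. By $(ii)$ and Lemma~\ref{L:loc} with $\bar f=1$, the sequence $(u_n)$ is bounded in $L^\infty$ and in $L^2H^1_{loc}$ on compact time intervals of $(0,\infty)$. As in Lemma~\ref{L:ex}, a subsequence converges to a solution $u$ for positive times, which inherits $(ii)$ and \eqref{eq:flux}. The uniform bound \eqref{eq:flux} controls the contribution of small times, so that the weak formulation holds from $t=0$. Conservation of mass follows from the integrability of the fluxes.

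If the data are in addition square integrable with finite second moments, we let the approximations converge in $L^2\cap L^1((1+x^2)dx)$. By Lemma~\ref{L:id}, $u\in L^2(0,t;H^1)$, its second moments are locally bounded in time, and $E(u(s))\le E(u_0)$. Since $u(s)\rightharpoonup u_0$ as $s\to0$, this convergence is strong in $L^2$. The entropy then converges as well, by the moment bound and Vitali's theorem. As $u(s+\cdot)$ is a bounded weak solution for each $s>0$, both identities hold on $[s,t]$, and we let $s\to0$.
\end{proof}

\section{Non-uniqueness}\label{s:casc}

For large $K$, the fluid $g$ (the water) settles at once into flat lakes. The fluid $f$ (the terrain) diffuses with coefficient $f$ where it is dry and with coefficient $\nu f$ where it is submerged. We place a lake between two dams, each of which is eroded from a deep trench lying behind it. Put
\[
\tau:=\nu^{-1/2}>1,\qquad T:=\tau^2=1/\nu.
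\]
The right dam will fail near time $\tau$. The left dam will fail near time $1$ if its trench is dry, and will last almost until time $T$ if its trench is flooded. In the first case the lake drains to the left. In the second case it floods the right trench, which is the left trench of a larger copy of the same configuration.

\subsection{The cascade}

In this section, $c$ and $C$ denote positive constants depending only on $\beta$. We choose, in this order,
\[
\delta\text{ and }\kappa\text{ small},\qquad X\text{ large},\qquad \Lambda\text{ large},\qquad L\text{ large},\qquad \e\text{ small},
\]
each depending only on $\beta$ and on the preceding ones. We set
\[
M:=e^{X^2/4},\qquad \ell:=L/M,\qquad L':=\Lambda L,\qquad \ell':=\Lambda\ell,\qquad t_0:=T/\Lambda.
\]

We define smooth functions $\phi_0$ and $\gamma_0$ on $\R\setminus\{0\}$ which are invariant under $x\mapsto\Lambda x$. For $x<0$, let $(\phi_0,\gamma_0):=(-M,1/M)$. The period $[L-\ell,L'-\ell']$ is divided into
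\begin{itemize}
\item the \emph{trench} $[L-\ell,L]$, where $(\phi_0,\gamma_0):=(-M,1/M)$;
\item the \emph{dam} $D:=[L,L+X]$;
\item the \emph{lake} $[L+X,L'-\ell'-\sqrt\tau X]$, where $(\phi_0,\gamma_0):=(0,3)$;
\item the \emph{dam} $S:=[L'-\ell'-\sqrt\tau X,L'-\ell']$.
\end{itemize}
These are followed by the trench $[L'-\ell',L']$ and the dam $D':=\Lambda D$. To treat $D$ and $S$ together, we use the notation
\[
(y,s,\ell_*):=(x-L,\,1,\,\ell)\ \text{ for }D,\qquad (y,s,\ell_*):=(L'-\ell'-x,\,\tau,\,\ell')\ \text{ for }S.
\]
The dam is then $\{0\le y\le\sqrt sX\}$ and its trench is $\{-\ell_*\le y\le0\}$. As a function of $y$, $\phi_0$ increases from $-M$ to $5$ on $[0,1/M]$, equals $5$ on $[1/M,\sqrt sX-1]$, and then decreases to $0$. On both dams we require $|\phi_0'|\le CM^2$ and $1/M\le\gamma_0\le3$. With $\e M\le1/2$, we put
\[
U:=(1+\e\phi_0,\ \e\gamma_0).
\]

Given $K\ge1$ and $\alpha\in[0,1/K]$, let $B:=K^{3/4}$. A bounded weak solution $u$ to \eqref{eq:N} on $\Omega\supset[-2B,2B]$ is called \emph{admissible} if $h\le6/\beta$ on $[0,T]\times[-2B,2B]$ and
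\begin{equation}\label{eq:adm}
u(0,x)=|x|^\alpha\big(1+\e\phi_0(x),\,\e\gamma^*(x)\big),\qquad |x|\le2B,
\end{equation}
where $\gamma^*=\gamma_0$ outside $(0,L)$ and $0\le\gamma^*\le\max\{\gamma_0,-\phi_0\}$ in $(0,L)$. We use the unknowns
\[
\phi:=(f-1)/\e,\qquad \gamma:=g/\e,\qquad z:=\phi+\gamma.
\]
Writing $z_-:=\max\{-z,0\}$, we say that a solution is
\begin{align*}
&\text{\emph{dry} at time $t$ if}&&\int_x^Lz(t)\le-(1-\kappa)L\quad\text{for all }x\in[-L,L/2],\\
&\text{\emph{wet} at time $t$ if}&&\int_{L/2}^Lz_-(t)\le\ell.
\end{align*}

\begin{prop}\label{P:relay}
The above parameters and $K_0=K_0(\beta)$ can be chosen so that the following holds for $K\ge K_0$. If $u$ is admissible and is dry (resp. wet) at some time in $[0,t_0]$, then
\begin{itemize}
\item[$(i)$] $\tilde u(t,x):=\Lambda^{-\alpha}u(\Lambda^{2-\alpha}t,\Lambda x)$ is dry (resp. wet) at some time in $[0,t_0]$;
\item[$(ii)$] $\int_{L-\ell}^Lz(1/2)\le-L/2$ (resp. $\int_{L-\ell}^Lz(1/2)\ge-5\ell$).
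\end{itemize}
\end{prop}

It suffices to consider a sequence $(K_j,\alpha_j,u_j)$ of admissible solutions with $K_j\to\infty$, which are all dry or all wet at times $t_j\in[0,t_0]$, and to prove $(i)$ and $(ii)$ along a subsequence. Until the end of Section~\ref{s:relay}, we fix such a sequence and extract subsequences freely. The symbol $o(1)$ refers to $j\to\infty$, and inequalities involving $j$ are claimed for large $j$ only.

\subsection{The limit $K\to\infty$}

Since $\alpha_jB_j\ln B_j\to0$, the factor $|x|^{\alpha_j}$ changes \eqref{eq:adm} by $o(1)$ in $L^1\cap L^2(-2B_j,2B_j)$. In particular,
\begin{equation}\label{eq:init}
z_j(0)=z_j^*+o(1)\ \text{ in }L^1(-B_j,B_j),\qquad z_j^*:=\phi_0+\gamma_j^*\in[-M,8],
\end{equation}
and $z_j^*\le3$ outside the dams. For $x>0$, the total length of the dams in $(0,x)$ is at most $CXx/L$.

Choose $n$ with $\Lambda^n\le\sqrt L<\Lambda^{n+1}$, and let $\bar\phi:=\phi_0$ for $x\ge\Lambda^{-n}L$ and $\bar\phi:=-M$ otherwise. Summing over the periods gives $\|\phi_0-\bar\phi\|_2^2+\|\bar\phi'\|_2^2\le CM^4\Lambda\sqrt L$. We apply Lemma~\ref{L:loc} with $\bar f=1+\e\bar\phi$ and a cut-off function at scale $B_j$. As $1\ll B_j\ll K_j$, we obtain
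\begin{equation}\label{eq:diss}
\begin{aligned}
\int_0^T\!\!\int_{-B_j}^{B_j}g_j|\p_xh_j|^2&\le CK_j^{-1/4},\\
\int_0^T\!\!\int_{-B_j}^{B_j}\big(|\p_x\phi_j|^2+|\p_xz_j|^2\big)&\le CM^4\Lambda\sqrt L.
\end{aligned}
\end{equation}
Thus $\p_t\phi_j$ is bounded in $L^2(0,T;H^{-1}_{loc})$. By \cite[Corollary~4]{Si87}, $\phi_j$ converges in $L^2(0,T;C_{loc}(\R))$ to a limit, denoted by $\phi$ from now on, and
\begin{equation}\label{eq:unif}
\int_x^{x'}\phi_j(t)\longrightarrow\int_x^{x'}\phi(t)\quad\text{locally uniformly in }(t,x,x')\in[0,T]\times\R^2.
\end{equation}
Let $\bar z\ge\phi$ be the weak-$*$ limit of $z_j$. Almost every $t\in(0,T)$ is \emph{regular}, in the sense that $\phi_j(t)\to\phi(t)$ locally uniformly and $\gamma_j(t)|\p_xz_j(t)|^2\to0$ in $L^1_{loc}(\R)$. Below, $[x,x']$ is the segment joining $x$ and $x'$, in either order.

\begin{lemma}\label{L:lim}
At each regular time $t$, locally uniformly in $(x,x')\in\R^2$,
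\begin{equation}\label{eq:S}
z_j(t,x)\le\max\Big\{z_j(t,x'),\ \max_{[x,x']}\phi(t)\Big\}+o(1).
\end{equation}
Moreover, $\p_x\bar z=\chi\,\p_x\phi$ for some measurable $\chi$ with values in $[0,1]$, and
\begin{equation}\label{eq:lin}
\p_t\phi=\p_x(a\,\p_x\phi),\qquad \phi(0)=\phi_0,\qquad a:=(1+\e\phi)(\nu+\beta\chi).
\end{equation}
Finally, $-M\le\phi\le5$ and $\nu/2\le a\le1+5\e$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ lie in a compact interval $I$, and assume that $z_j(t,x)$ exceeds the maximum in \eqref{eq:S} by $3\eta>0$. Let $x''\in[x,x']$ be the point closest to $x$ at which $z_j=z_j(t,x)-\eta$. Then $\gamma_j\ge\eta$ on $[x,x'']$, so that $\eta^3\le|I|\int_I\gamma_j|\p_xz_j|^2$. This is impossible for large $j$, which proves \eqref{eq:S}.

Since $z_j\ge\phi_j$, it follows from \eqref{eq:S} and Fatou's lemma that, almost everywhere,
\[
\bar z(t,x)-\bar z(t,x')\le\max_{[x,x']}\phi(t)-\phi(t,x').
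\]
Letting $x\to x'$ from either side gives $-(\p_x\phi)_-\le\p_x\bar z\le(\p_x\phi)_+$, that is, $\p_x\bar z=\chi\p_x\phi$. Passing to the limit in the first equation of \eqref{eq:N} now gives \eqref{eq:lin}, with $0\le a\le6/\beta$. Testing with $e^{-|x|}(\phi-5)_+$ and $e^{-|x|}(\phi+M)_-$ and using Gronwall's lemma, we obtain the bounds on $\phi$, and then those on $a$.
\end{proof}

By Aronson's theorems \cite{Ar67,Ar68}, bounded weak solutions of the linear equation with coefficient $a$ are unique and are represented by a fundamental solution $\Gamma$. It has integral one in each space variable and satisfies, for $r<t$,
\begin{equation}\label{eq:Ar}
\frac c{\sqrt{t-r}}\,e^{-C_A(x-x')^2/(t-r)}\le\Gamma(t,x;r,x')\le\frac C{\sqrt{t-r}}\,e^{-c(x-x')^2/(t-r)},
\end{equation}
where $C_A=C_A(\beta)$. Consequently, for $t\in[0,T]$,
\begin{gather}
|\phi(t,x)-\phi_0(x)|\le\kappa/8\quad\text{if $\phi_0$ is constant on }[x-\ell/4,x+\ell/4],\label{eq:flat}\\
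\Big|\int_x^{x'}(\phi(t)-\phi_0)\Big|\le CM\quad\text{for all }x,x'\in\R.\label{eq:mass}
\end{gather}
We set $C_0:=80C_A$ and fix $\delta\in(0,1/4)$ such that
\begin{equation}\label{eq:delta}
1+C_0\delta<(1-\delta)\tau.
\end{equation}

We say that a dam \emph{holds} up to time $t_1$ if it contains an interval $I$, with $|I|\ge1$, on which the mean value of $\phi(t)$ is at least $9/2$ for all $t\in[0,t_1]$. The dam $D'$ holds up to time $T$, since $\phi\ge5-CMe^{-c\Lambda^2}$ near its midpoint by \eqref{eq:Ar}.

\subsection{The motion of the water}

We follow the water by means of the primitive
\[
q_j(t,x):=\int_L^xz_j(0)+\frac1\e\int_0^t\big(f_j\p_xp_j+K_jg_j\p_xh_j\big)(r,x)\,dr.
\]
It has a continuous representative and satisfies
\[
\p_xq_j=z_j,\qquad \p_tq_j=(K_jg_j+\beta f_j)\,\p_x^2q_j+\nu f_j\p_x\phi_j.
\]
Hence $-\p_tq_j\,\p_x^2q_j\le\nu^2f_j|\p_x\phi_j|^2/(4\beta)$, and \eqref{eq:diss} gives, for $L$ large,
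\[
\int_0^T\!\!\int_{-B_j}^{B_j}\big(-\p_tq_j\,\p_x^2q_j\big)_+\le CM^4\Lambda\sqrt L\le\frac{\kappa\ell}2.
\]
The maximum principle of Lemma~\ref{L:ABP} therefore applies to $q_j$ with an error $\Theta\le\ell/2$, whenever the slope $k$ ranges over an interval of length at least $\kappa$. Its assumption on the endpoints will be checked with the following two observations.

\smallskip
(E1) If the mean value of $\phi(t)$ on $[x_1,x_2]$ exceeds $k$ by a fixed amount, then $q_j(t,x_1)-kx_1<q_j(t,x_2)-kx_2$. This follows from $z_j\ge\phi_j$ and \eqref{eq:unif}.

\smallskip
(E2) For a fixed $x_1$, the point $-B_j$ does not minimize $q_j(t,x)-kx$ on $[-B_j,x_1]$ if $k\ge1-M$, and the point $B_j$ does not maximize it on $[x_1,B_j]$ if $k\ge7/2$. Indeed, $z_j$ is bounded and $\|\p_tq_j\|_{L^2}=O(K_j^{7/8})$ by \eqref{eq:diss}. Averaging over intervals of length $K_j^{2/3}$ gives $q_j(t,x)-q_j(0,x)=O(K_j^{2/3})=o(B_j)$ for $|x|\le B_j$. It remains to note that $q_j(0,-B_j)=(M-1/M+o(1))B_j$ and $q_j(0,B_j)\le13B_j/4$.

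\begin{lemma}\label{L:water}
The following statements hold.
\begin{itemize}
\item[$(i)$] If one of the dams $D$, $S$, $D'$ holds up to time $t_1\le T$, then $|q_j(t,x)-q_j(0,x)|\le\ell$ for all $t\le t_1$ and all $x$ in that dam.
\item[$(ii)$] $q_j(t,x)\ge(M-2)|x|-10L$ for $t\le T$ and $-B_j\le x\le0$.
\item[$(iii)$] $\bar z\le5$ almost everywhere. At each regular time, uniformly in $x\in[-L',L']$,
\[
z_j(t,x)\le\max\Big\{0,\ \sup_{(-\infty,x]}\phi(t)\Big\}+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $I=[x_1,x_2]$ be the interval in the definition of holding, and let $k\in[7/2,4]$. By (E1) and (E2), the maximum of $q_j(t,x)-kx$ on $[x_1,B_j]$ is not attained at an endpoint. By \eqref{eq:init} and the bound on the length of the dams,
\[
\int_{x_1}^x(z_j(0)-k)\le-\frac{x-x_1}2+\frac{CXx}L+o(1)\le C\Lambda X,\qquad x_1\le x\le B_j.
\]
Lemma~\ref{L:ABP}~$(i)$ then yields $q_j(t,x)\le q_j(0,x_1)+4(x-x_1)+C\Lambda X+\ell/2$ for $x\ge x_1$. For points $x<x_1$ of the dam, we use $q_j(t,x)\le q_j(t,x_1)+M(x_1-x)+o(1)$, a consequence of \eqref{eq:unif} and $\phi\ge-M$. Since the dam has length at most $\Lambda X$, we obtain $q_j(t,x)-q_j(0,x)\le\ell/2+CM\Lambda X\le\ell$ on it. The lower bound follows in the same way from the minimum of $q_j(t,x)-kx$ on $[-B_j,x_2]$, since $\int_x^{x_2}(z_j(0)-k)\le C\Lambda X$ for $x\le x_2$.

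$(ii)$ Consider the minimum of $q_j(t,x)-kx$ on $[-B_j,L/2]$ for $k\in[1-M,2-M]$. It is not attained at an endpoint, by (E2), (E1), and \eqref{eq:flat}. We have $z_j^*\le k$ for $x<0$ and $z_j^*\ge k-2$ for $x>0$. At $t=0$ the minimum is thus at least $q_j(0,0)-L-o(1)\ge-9L-o(1)$, and Lemma~\ref{L:ABP}~$(i)$ gives the claim.

$(iii)$ Since $D'$ holds, $q_j(t,L')\le8L'+\ell$. Hence $q_j(t,-L')\le(2M+9)L'$, as $\phi\ge-M$. On the other hand, $q_j(t,-4L')\ge(4M-18)L'$ by $(ii)$. So $z_j(t)$ has a negative integral over $[-4L',-L']$, and is negative at some point $x'$ of this interval. Both assertions follow from \eqref{eq:S} with this point, and from $\phi\le5$.
\end{proof}

\subsection{The lifetime of the dams}

Consider one of the dams $D$ and $S$, with its coordinate $y$, and set
\[
J:=\{-3\ell_*/4\le y\le\ell\},\qquad J_0:=\{-3\ell_*/4\le y\le-\ell_*/4\}.
\]
On $\{-\ell_*\le y\le2\ell\}$, write $\phi_0=-Mv_0+w_0$ with $v_0:=(\phi_0)_-/M$ and $w_0:=(\phi_0)_+$, and extend $v_0$ and $w_0$ by constants to $\R$. Let $v$ and $w$ solve the linear equation with coefficient $a$ and initial data $v_0$ and $w_0$. By \eqref{eq:Ar},
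\begin{equation}\label{eq:dec}
|\phi+Mv-w|\le\kappa/16\ \text{ on }[0,T]\times J,\qquad 0\le v\le1,\qquad 0\le w\le5.
\end{equation}
The function $v$ is non-increasing in $y$. For smooth $a$, this is the maximum principle for $\p_yv$, and the general case follows by mollifying $a$ and using uniqueness. Therefore
\begin{equation}\label{eq:mono}
\phi(t,y')\le\phi(t,y)+6\qquad\text{for $y'\le y$ in $J$.}
\end{equation}

We next compare $\phi$ with solutions of the heat equation. Let $\theta_1:=\bar z-\phi$ and $\theta_\nu:=\bar z$, which are bounded by $M+5$ in absolute value by Lemma~\ref{L:water}~$(iii)$. For $\sigma\in\{1,\nu\}$, equation \eqref{eq:lin} reads
\[
\p_t\phi=\p_y^2(\sigma\phi+\beta\theta_\sigma)+\e\,\p_y\big((\nu+\beta\chi)\phi\,\p_y\phi\big).
\]
Given $t\le T$ and an interval $I$ in the dam, we test with $\psi(r):=e^{\sigma(t-r)\p_y^2}\mathbf 1_I$. It satisfies $\|\p_y^2\psi(r)\|_1+\|\p_y\psi(r)\|_2^2\le C(t-r)^{-1/2}$. By \eqref{eq:diss}, the last term contributes at most $1$ when $\e$ is small, so that
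\begin{equation}\label{eq:Duh}
\Big|\int_I\phi(t)-\int_\R\phi_0\,\psi(0)-\beta\int_0^t\!\!\int_\R\theta_\sigma\,\p_y^2\psi\Big|\le1.
\end{equation}
The regions $\{r<t_0\}$ and $\{y\notin[-\ell/4,\ell]\}$ contribute at most $CM(\sqrt{t_0}+e^{-c\ell^2})\le1$ to the integral of $|\theta_\sigma\p_y^2\psi|$.

\begin{lemma}\label{L:dam}
The dams $D$ and $S$ have the following properties.
\begin{itemize}
\item[$(i)$] Each of them holds up to time $t_1:=(1-\delta)s$.
\item[$(ii)$] If $\int_{J_0}\gamma_j(t)\le5\kappa M\ell_*$ for $t\in[t_0,t_1]$, then $\phi(t)\le\kappa/8$ on $J$ for $t\in[(1+C_0\delta)s,T]$.
\item[$(iii)$] For the dam $D$, if $\int_{J_0}z_j(t)\ge-4\ell$ for $t\in[t_0,T]$, then $D$ holds up to time $(1-\delta)T$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $y_1:=(1-\delta/4)\sqrt sX$ and $I:=[y_1,(1-\delta/8)\sqrt sX]$. We use an exponential weight, as in \cite{Da87}. With $a_+:=1+5\e$ and $\lambda:=y_1/(2a_+t_1)$, Young's inequality gives
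\[
\frac d{dt}\int v^2e^{2\lambda y}\le2a_+\lambda^2\int v^2e^{2\lambda y},\qquad\text{and}\qquad \int v_0^2e^{2\lambda y}\le C.
\]
For $t\le t_1$ and $\e$ small, we deduce that
\[
\|v(t)\|_{L^2(y_1,\infty)}\le C\exp\Big(-\frac{y_1^2}{4a_+t_1}\Big)\le CM^{-1-\delta/4}.
\]
Since $w\ge5-Ce^{-c\delta^2X^2}$ on $I$ by \eqref{eq:Ar}, the claim follows from \eqref{eq:dec} for $X$ large.

$(ii)$ We first show that the dam carries little water. By \eqref{eq:Ar}, there is $c_0=c_0(\beta)>0$ such that $v\le1-c_0$ for $y\ge1/M$. We fix $\kappa\le\min\{c_0/11,1/20\}$. At a regular time in $[t_0,t_1]$, there is $y'\in J_0$ with $\gamma_j(y')\le10\kappa M$. By \eqref{eq:flat} and \eqref{eq:dec},
\[
z_j(y')\le-(1-11\kappa)M\le\phi(y)+1,\qquad 1/M\le y\le\ell.
\]
Then \eqref{eq:S} and \eqref{eq:mono} give $z_j(y)\le\phi(y)+6+o(1)$. Hence $0\le\theta_1\le6$ on $(t_0,t_1)\times(1/M,\ell)$.

We apply \eqref{eq:Duh} with $\sigma=1$, $t=t_1$, and $I=[y_2,y_2+1]$, where $y_2:=(1-\delta)\sqrt sX$. Let
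\[
\Pi:=\int_{y<1/M}\psi(0)\ge c\exp\Big(-\frac{(y_2+2)^2}{4t_1}\Big)\ge cM^{\delta-1}e^{-CX}.
\]
The definition of $\phi_0$ gives $\int\phi_0\psi(0)\le-M\Pi+C$. For $y<1/M$ we have $\p_y^2\psi=-\p_r\psi\ge0$, because $y_2-1\ge\sqrt{2t_1}$. Thus $\int_0^{t_1}\int_{y<1/M}\theta_1\p_y^2\psi\le(M+5)\Pi$, while the region $y>1/M$ contributes at most $C$. We obtain
\[
\int_I\phi(t_1)\le-\nu M\Pi+C.
\]
By \eqref{eq:dec} and the monotonicity of $v$, it follows that $Mv(t_1,y)\ge M^{\delta/2}$ for $y\le y_2$, when $X$ is large.

From here on, no information on the water is needed. Let $y_3:=(1+\delta)\sqrt sX$ and $t\in[(1+C_0\delta)s,T]$. Then $t-t_1\ge C_0\delta s$ and $(y_3-y_2+1)^2\le5\delta^2sX^2$, and the lower bound in \eqref{eq:Ar} gives
\[
Mv(t,y_3)\ge cM^{\delta/2}\exp\big(-5C_A\delta X^2/C_0\big)=cM^{\delta/4}\ge5.
\]
Hence $w-Mv\le0$ for $y\le y_3$. For $y\ge y_3$, we have $w\le Ce^{-c\delta^2X^2}\le\kappa/16$. The claim follows from \eqref{eq:dec}.

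$(iii)$ At a regular time in $[t_0,T]$, there is $y'\in J_0$ with $z_j(y')\ge-8$. For $y\in[-\ell/4,\ell]$, \eqref{eq:S} and \eqref{eq:mono} give
\[
-8\le\max\{z_j(y),\phi(y)+6\}+o(1)\le z_j(y)+6+o(1).
\]
Therefore $|\theta_\nu|\le14$ on $(t_0,T)\times(-\ell/4,\ell)$. We apply \eqref{eq:Duh} with $\sigma=\nu$, $t\le(1-\delta)T$, and the interval $I$ of $(i)$. Since $\nu t\le1-\delta$, the explicit heat kernel gives
\[
e^{\nu t\p_y^2}\phi_0\ge5-CM^{-\delta/4}-Ce^{-c\delta^2X^2}\ge4.9\qquad\text{on }I.
\]
Hence $\int_I\phi(t)\ge4.9|I|-C$. As $|I|=\delta X/8$, this is at least $9|I|/2$ for $X$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{P:relay}}\label{s:relay}

Since $\alpha_j\to0$, the function $\tilde z_j$ associated with $\tilde u_j$ satisfies
\begin{equation}\label{eq:tilde}
\tilde z_j(\Lambda^{\alpha_j-2}t,x)=z_j(t,\Lambda x)+o(1)\quad\text{uniformly for }t\le T,\ |x|\le L,
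\end{equation}
and $\Lambda^{\alpha_j-2}T\le t_0$. Moreover, $S$ and $D'$ hold up to time $(1-\delta)\tau$. By Lemma~\ref{L:water}~$(i)$,
\begin{equation}\label{eq:out}
\int_{L'-\ell'}^{L'}z_j(t)\le-L'+\frac{\ell'}M+3\ell,\qquad t\le(1-\delta)\tau.
\end{equation}

\smallskip
\noindent\emph{The dry case.} We first show that the trench remains almost empty. Since $D$ holds, $|q_j(t,L)|\le\ell$ for $t\le1-\delta$. Dryness at time $t_j$ then gives $q_j(t_j,x)\ge(1-\kappa)L-\ell$ on $[-L,L/2]$. Using Lemma~\ref{L:water}~$(ii)$ for $x\le-L$, we find
\[
q_j(t_j,x)-kx\ge(1-3\kappa)L-\ell,\qquad x\in[-B_j,L/2],\quad k\in[-2\kappa,-\kappa].
\]
By (E1), (E2), and \eqref{eq:flat}, Lemma~\ref{L:ABP}~$(i)$ applies to the minimum over this interval. It gives $q_j(t,L/2)\ge(1-4\kappa)L-2\ell$ for $t\in[t_0,1-\delta]$. For such $t$, we infer from \eqref{eq:unif} and \eqref{eq:mass} that
\[
\int_{L/2}^L\gamma_j(t)=q_j(t,L)-q_j(t,L/2)-\int_{L/2}^L\phi_j(t)\le4\kappa L+3\ell+CM\le5\kappa L.
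\]
Together with \eqref{eq:mass}, this proves assertion $(ii)$. It also shows that Lemma~\ref{L:dam}~$(ii)$ applies to $D$.

By \eqref{eq:delta}, there is a regular time $t^\sharp\in(1+C_0\delta,(1-\delta)\tau)$. We claim that
\[
\phi(t^\sharp)\le\kappa/8\qquad\text{on }(-\infty,L'-\ell'-\ell].
\]
On $[L-3\ell/4,L+\ell]$ this is Lemma~\ref{L:dam}~$(ii)$, and to the right of this interval it is \eqref{eq:flat}. To its left, \eqref{eq:Ar} gives $\phi(t^\sharp)\le CX/\Lambda+Ce^{-c\ell^2}$, because $(\phi_0)_+$ is supported in the dams and those in $(0,L)$ have total length at most $CX/\Lambda$. The claim follows. By Lemma~\ref{L:water}~$(iii)$ and \eqref{eq:out}, for all $x\in[-L',L'/2]$,
\[
\int_x^{L'}z_j(t^\sharp)\le\frac\kappa4L'+5\ell-L'+\frac{\ell'}M+3\ell+o(1)\le-\Big(1-\frac\kappa2\Big)L'.
\]
In view of \eqref{eq:tilde}, $\tilde u_j$ is dry at time $\Lambda^{\alpha_j-2}t^\sharp$.

\smallskip
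\noindent\emph{The wet case.} We first show that the trench remains full. We apply Lemma~\ref{L:ABP}~$(ii)$ on $[L/2,2L]$ with $k\in[-2,-1]$. By \eqref{eq:flat} and \eqref{eq:unif}, $\int_{L/2}^{x'}(k-z_j)$ is at most $o(1)$ for $x'\in[L/2,L/2+1]$, and is negative for $x'=L/2+1$. Hence no interval starting at $L/2$ realizes $\Delta_k(t)$, and the same is true for intervals ending at $2L$. Wetness at time $t_j$ on $[L/2,L]$, and \eqref{eq:unif} and \eqref{eq:mass} on $[L,2L]$, give $\Delta_k(t_j)\le\ell+CM\le2\ell$. We conclude that
\[
\int_Iz_j(t)\ge-2|I|-3\ell\qquad\text{for all intervals }I\subset[L/2,2L]\text{ and }t\in[t_0,T].
\]
This proves assertion $(ii)$, and shows by Lemma~\ref{L:dam}~$(iii)$ that $D$ holds up to time $(1-\delta)T$. On the other hand, \eqref{eq:out} and \eqref{eq:mass} give $\int_{L'-\ell'}^{L'}\gamma_j(t)\le5\kappa L'$ for $t\le(1-\delta)\tau$. So Lemma~\ref{L:dam}~$(ii)$ applies to $S$.

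By \eqref{eq:delta}, there is a regular time $t^\sharp\in((1+C_0\delta)\tau,(1-\delta)T)$. Lemma~\ref{L:dam}~$(ii)$ and \eqref{eq:flat} give $\phi(t^\sharp)\le\kappa/8$ on $I^\sharp:=[L+\ell,L'-\ell]$. Since $D$ and $D'$ still hold,
\[
\int_L^{L'}z_j(t^\sharp)\ge\int_L^{L'}z_j(0)-2\ell\ge3(L'-\ell'-L-CX)-L'-3\ell\ge\frac32L'.
\]
As $z_j(t^\sharp)\le5+o(1)$, there is a point of $I^\sharp$ at which $z_j(t^\sharp)\ge1$. By \eqref{eq:S}, $z_j(t^\sharp)\ge1-o(1)$ on all of $I^\sharp$. Therefore, if $\Lambda\ge4M$,
\[
\int_{L'/2}^{L'}(z_j)_-(t^\sharp)\le M\ell+o(1)\le\frac{\ell'}2.
\]
By \eqref{eq:tilde}, $\tilde u_j$ is wet at time $\Lambda^{\alpha_j-2}t^\sharp$. \qed

\subsection{Proof of Theorem~\ref{T:2} and Corollary~\ref{C:3}}

The cascade can be started in either state. If $\gamma^*=0$ on $(0,L)$, then \eqref{eq:adm} is dry at time $0$. If $\gamma^*=\max\{\gamma_0,-\phi_0\}$ on $(0,L)$, then it is wet at time $0$. By \eqref{eq:init}, both facts hold for all $K\ge K_0$ and $\alpha\le1/K$ after enlarging $K_0$, and we may also assume that $2B\ge L$. We take $\mu_0:=K_0/\beta$, fix $K\ge K_0$, and set $r_0:=\max\{r_*,2B\}$ with $r_*$ from Lemma~\ref{L:sup}. We choose $\alpha_0\in(0,\min\{1/K,1/8\}]$ such that $r_0^{\alpha_0}\le3/2$.

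Let $(x_i)$ be a finite or countable family of branching points of $u_0$, with constants $A_i$ and $\alpha_i$ and pairwise disjoint neighbourhoods $(x_i-r_i,x_i+r_i)$. For $k\in\mathbb N$, define
\[
\mathcal R_{i,k}u(t,x):=\frac1{A_{i,k}}\,u\Big(\frac{\Lambda^{-2k}t}{A_{i,k}},\,x_i+\Lambda^{-k}x\Big),\qquad A_{i,k}:=A_i\Lambda^{-k\alpha_i}.
\]
This rescaling preserves \eqref{eq:N} and turns $u_0$ into $|x|^{\alpha_i}U(x)$ for $|x|<r_i\Lambda^k$. The map $u\mapsto\tilde u$ of Proposition~\ref{P:relay} sends $\mathcal R_{i,k}u$ to $\mathcal R_{i,k-1}u$. Choose $n_i$ such that, for $k\ge n_i$,
\begin{equation}\label{eq:ni}
r_i\Lambda^k>2B\qquad\text{and}\qquad \|h_0\|_\infty/A_{i,k}\le(r_i\Lambda^k/r_0)^{1/4}.
\end{equation}

Assign to each $i$ a state $\varsigma_i\in\{\text{dry},\text{wet}\}$. Given $n$, we modify $g_0$ on $(x_i,x_i+\Lambda^{-n}L)$ for every $i$ with $n_i\le n$, in such a way that the rescaling $\mathcal R_{i,n}$ produces the starting configuration of state $\varsigma_i$. The resulting data $u_0^{\varsigma,n}$ have total height at most $2h_0$ and converge to $u_0$ almost everywhere. Let $u^{\varsigma,n}$ be a corresponding bounded weak solution.

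For $n_i\le k\le n$, the solution $\mathcal R_{i,k}u^{\varsigma,n}$ satisfies \eqref{eq:adm}. Its initial height is at most $(1+8\e)|x|^{\alpha_i}$ for $|x|<r_i\Lambda^k$, and at most $2\|h_0\|_\infty/A_{i,k}$ elsewhere. By \eqref{eq:ni} and the choice of $\alpha_0$, Lemma~\ref{L:sup} applies, so that this solution is admissible. By Proposition~\ref{P:relay}~$(i)$ and downward induction on $k$, starting from $k=n$, it is in state $\varsigma_i$ at some time in $[0,t_0]$. It therefore satisfies the corresponding inequality of Proposition~\ref{P:relay}~$(ii)$.

By Lemma~\ref{L:ex}, a subsequence of $(u^{\varsigma,n})_n$ converges, weakly at every time, to a bounded weak solution $u^\varsigma$ with initial condition $u_0$. For all $i$ and $k\ge n_i$, the function $\mathcal R_{i,k}u^\varsigma$ satisfies the inequality of Proposition~\ref{P:relay}~$(ii)$ corresponding to $\varsigma_i$. The two inequalities are incompatible, since $L/2>5\ell$. Thus, if $\varsigma_i\ne\varsigma_i'$, then $u^\varsigma$ and $u^{\varsigma'}$ differ at the times $\Lambda^{-2k}/(2A_{i,k})$, $k\ge n_i$, which tend to zero. This proves Theorem~\ref{T:2}.

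We turn to Corollary~\ref{C:3}. The derivative of $|x|^{\alpha_0}U(x)$ is $O(|x|^{\alpha_0-1})$, so this function is locally H\"older continuous and belongs to $W^{1,1}_{loc}$. Cutting it off near the origin and adding smooth bumps elsewhere to normalize the masses gives $(i)$. Taking $\alpha=0$ gives $(ii)$. For $(iii)$, approximate a given element of $\cK_2$ by a bounded, compactly supported pair with slightly smaller masses. Replace it by translates of $U$ on a bounded sequence of disjoint intervals of small total length, and add the missing masses elsewhere. \qed

\appendix
\section{Two technical results}

The first result is a one-dimensional variant of the Aleksandrov--Bakelman--Pucci principle in the parabolic form due to Krylov \cite{Kr76} and Tso \cite{Ts85}.

\begin{lemma}\label{L:ABP}
Let $q$ be continuous on $Q:=[t_1,t_2]\times[x_1,x_2]$, with $\p_tq,\p_x^2q\in L^2(Q)$. Given $k_1<k_2$, set
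\[
\Theta:=\frac1{k_2-k_1}\iint_Q\big(-\p_tq\,\p_x^2q\big)_+.
\]
\begin{itemize}
\item[$(i)$] Let $N_k(t):=\max_{x\in[x_1,x_2]}(q(t,x)-kx)$. Assume that this maximum is not attained at $x_1$ or $x_2$ for any $t\in[t_1,t_2]$ and $k\in[k_1,k_2]$. Then $N_k(t_2)\le N_k(t_1)+\Theta$ for some $k\in[k_1,k_2]$. Similarly, under the same assumption on the minimum, it decreases by at most $\Theta$ for some $k\in[k_1,k_2]$.
\item[$(ii)$] Let
\[
\Delta_k(t):=\max\Big\{1,\ \max_{x_1\le x\le x'\le x_2}\int_x^{x'}(k-\p_xq(t))\Big\}.
\]
Assume that the integral is less than $\Delta_k(t)$ whenever $x=x_1$ or $x'=x_2$, for all $t\in[t_1,t_2]$ and $k\in[k_1,k_2]$. Then $\Delta_k(t_2)\le\Delta_k(t_1)+\Theta$ for some $k\in[k_1,k_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that $q$ is smooth. By the area formula, the function
\[
e(t,k):=\sum_{x:\ \p_xq(t,x)=k}\big(-\p_tq\ \operatorname{sign}\p_x^2q\big)_+(t,x)
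\]
satisfies $\int_\R e(t,k)\,dk=\int_{x_1}^{x_2}(-\p_tq\,\p_x^2q)_+\,dx$. For each $t$ and almost every $k$, all critical points of $q(t,x)-kx$ are nondegenerate by Sard's theorem. The function $N_k$ is Lipschitz continuous, and where it is differentiable, $N_k'(t)=\p_tq(t,x)$ at any maximizer $x$. This maximizer is interior, so $N_k'(t)\le e(t,k)$ for almost every $(t,k)$. Likewise, $\Delta_k'(t)$ is either zero or equal to $\p_tq(t,x)-\p_tq(t,x')$, where $x$ is an interior local maximum and $x'$ an interior local minimum of $q(t,\cdot)-k\,\cdot$. Hence $\Delta_k'(t)\le e(t,k)$ as well. Integrating, we find that the mean values over $[k_1,k_2]$ of $N_k(t_2)-N_k(t_1)$ and $\Delta_k(t_2)-\Delta_k(t_1)$ are at most $\Theta$.

In general, we approximate $q$ by smooth functions, uniformly and with convergence of $\p_tq$ and $\p_x^2q$ in $L^2(Q)$. By compactness, the assumptions on the endpoints hold for all close enough approximations, and the bounds on the mean values pass to the limit. The statement on minima follows by considering $-q$.
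\end{proof}

We finish with the local upper bound, which we obtain by a Moser iteration on the functions $\Phi_n$.

\begin{proof}[Proof of Lemma~\ref{L:sup}]
Here $C$ depends on $\beta$, $K$, and $T$, but not on $n$ or $r$. We begin with three algebraic inequalities. Since $\ln\varrho$ is Lipschitz continuous, $|\ln\pi_{j,n}-n\int_0^{j/n}\ln\varrho|\le C$. For $j=\lfloor i/2\rfloor$, this gives $\pi_{i,2n}\le C\pi_{j,n}\pi_{i-j,n}$. Also $\binom{2n}i\le(n+1)\binom nj\binom n{i-j}$ by Vandermonde's identity. Therefore
\begin{equation}\label{eq:A1}
\Phi_{2n}\le Cn\,\Phi_n^2.
\end{equation}
Next, let $\cS_n:=\langle\mathbf S_n\p_xu,\p_xu\rangle$. By Euler's identity, $D^2\Phi_n\,u=(n-1)\nabla\Phi_n$. Hence
\[
(n-1)\langle\nabla\Phi_n,\mathbf A\p_xu\rangle=\langle u,\mathbf S_n\p_xu\rangle,\qquad (n-1)\,\p_x\Phi_n=\langle\mathbf e,\mathbf S_n\p_xu\rangle,
\]
where $\mathbf e$ is the constant vector such that $\mathbf A(u)\mathbf e=u$. We have $\langle\nabla\Phi_n,\mathbf Au\rangle\le nKh\Phi_n$. Moreover $h|\nabla\Phi_n|\le Cn\Phi_n$, since $\p_g\Phi_n\le\p_f\Phi_n\le\beta^{-1}\p_g\Phi_n$. The Cauchy-Schwarz inequality for $\mathbf S_n$ thus gives
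\begin{equation}\label{eq:A2}
\langle\nabla\Phi_n,\mathbf A\p_xu\rangle^2\le2Kh\,\Phi_n\cS_n,\qquad h\,|\p_x\Phi_n|^2\le C\,\Phi_n\cS_n.
\end{equation}

For $r\ge r_0$, put $\omega:=(1+x^2/r^2)^{1/2}$, $A_r:=2(r/r_0)^{1/4}$, and $N(r):=\sup_{[0,T]\times\Omega}h/\omega$. We claim that, if $r_*$ is large enough,
\begin{equation}\label{eq:claim}
N(r)\le r\quad\Longrightarrow\quad N(r)\le2A_r/\beta.
\end{equation}
Assume that $N(r)\le r$ and let $V_n:=\omega^{-n}\Phi_n(u)$. Testing with $\omega^{-n}\nabla\Phi_n(u)$ and using \eqref{eq:A2} and $|\omega'|\le1/r$, we obtain
\begin{equation}\label{eq:A3}
\frac d{dt}\int_\Omega V_n+\frac12\int_\Omega\omega^{-n}\cS_n\le\frac{Kn^2}r\int_\Omega V_n.
\end{equation}
Since $h_0\le A_r\omega^{1/4}$, \eqref{eq:Phi} gives $\int_\Omega V_n(0)\le6r(A_r/\beta)^n$. Let $Z_n\ge1$ be the larger of this bound and $\sup_{t\le T}\int_\Omega V_n$. On $\{V_n>1\}$ we have $h\ge\beta$, so that $|\p_xV_n|\le CnV_n+C\omega^{-n}\cS_n$ there by \eqref{eq:A2}. Hence, by \eqref{eq:A3},
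\[
\int_0^T\|V_n\|_\infty\le T+C\int_0^T\!\!\int_\Omega\big(nV_n+\omega^{-n}\cS_n\big)\le Cn^2Z_n.
\]
Using \eqref{eq:A3} for $2n$ together with \eqref{eq:A1}, we conclude that $Z_{2n}\le Cn^5Z_n^2$. For $n_0:=\lceil\ln^2r\rceil$ and $r$ large, Gronwall's lemma and \eqref{eq:A3} give $Z_{n_0}\le12r(A_r/\beta)^{n_0}$. Iterating and using \eqref{eq:Phi}, we find
\[
N(r)\le\limsup_{i\to\infty}Z_{2^in_0}^{1/(2^in_0)}\le(12r)^{1/n_0}\,n_0^{C/n_0}\,\frac{A_r}\beta\le\frac{2A_r}\beta
\]
for $r$ large, which proves \eqref{eq:claim}.

We may assume that $r_*\ge8/\beta$, so that $2A_r/\beta\le r/2$. Since $u$ is bounded, $N(r)\le r$ for $r=2^ir_0$ with $i$ large. As $N$ is non-decreasing, \eqref{eq:claim} shows that $N(r)\le r$ implies $N(r/2)\le r/2$. Descending to $r=r_0$ and using \eqref{eq:claim} once more, we obtain $N(r_0)\le4/\beta$. Hence $h\le4\sqrt2/\beta\le6/\beta$ for $|x|\le r_0$.
\end{proof}

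\end{document}
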